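# A short proof of the Gouéré–Marchand theorem on linear growth in Deijfen's model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Deijfen's model an infection spreads through $\mathbb R^d$ by spherical outbursts with random radii. Gouéré and Marchand gave a condition on the radii under which the infected region grows linearly with a ball as its limit shape, and a condition under which it grows superlinearly. We give a short proof of their full theorem, including the existence of the limit shape. It uses only Kingman's theorem and first-moment computations for the underlying Poisson process. It needs no greedy-path model, no coupling, and no separate argument in dimension one.

## 1. Introduction

### The theorem

Fix $d\ge1$ and a probability measure $\mu$ on $(0,\infty)$. Write $B(x,r)$ for the closed Euclidean ball, $B=B(0,1)$, and $\omega$ for the volume of $B$.

Let $\chi$ be a Poisson process on $\mathbb R^d\times[0,\infty)\times(0,\infty)$ with intensity $dc\,ds\,\mu(dr)$. A point $(c,s,r)\in\chi$ is an *outburst* with *centre* $c$, *delay* $s$ and *radius* $r$. It infects $B(c,r)$ a time $s$ after $c$ is infected.

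A *chain from* $A\subset\mathbb R^d$ is a finite sequence of distinct outbursts $(c_i,s_i,r_i)_{i=1}^n$ with $c_1\in A$ and $c_{i+1}\in B(c_i,r_i)$ for $i<n$. Its *duration* is $s_1+\dots+s_n$, and it *reaches* the points of $B(c_n,r_n)$. The empty chain has duration $0$ and reaches the points of $A$. Let $T(A,x)$ be the infimum of the durations of chains from $A$ that reach $x$. The infected region at time $t$ is
$$S_t=\{x\in\mathbb R^d: T(B,x)\le t\}.$$
This is the construction of Deijfen's model used in [4, 6]. Put
$$f(x)=\Big(\int_{(x,\infty)}r\,\mu(dr)\Big)^{1/d},\qquad I=\int_0^\infty f(x)\,dx .$$

**Theorem** (Gouéré and Marchand [6, Theorem 1.1]).

1. *If $I<\infty$, there is a constant $\lambda\in(0,\infty)$ such that almost surely, for every $\varepsilon\in(0,1)$ and all large $t$,*
$$B\big(0,(1-\varepsilon)/\lambda\big)\subset S_t/t\subset B\big(0,(1+\varepsilon)/\lambda\big).$$
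2. *If $\int r^{d+1}\mu(dr)=\infty$, then almost surely, for every $M>0$ and all large $t$, we have $B(0,M)\subset S_t/t$.*

### Earlier work

Deijfen [3] proved the conclusion of part 1 for bounded radii. Deijfen, Häggström and Bagley [5] extended it to radii with an exponential moment. Gouéré and Marchand [6] obtained the theorem above by introducing a continuous version of the greedy lattice paths of Cox, Gandolfi, Griffin and Kesten [2], and adapting an estimate of Martin [11] to it.

To our knowledge, [6] contains the only previous proof of the full theorem. Gouéré and Théret [7] treat a related Boolean model, taking the greedy-path estimate of [6] as an input. Baslingker, Spivak and Virág [1] recently found the sharp condition for linear growth of greedy animals and paths, by a more involved recursion over weight scales. Their work strengthens the greedy-path ingredient, but does not concern the limit shape of Deijfen's model. We do not try to narrow the gap between the two hypotheses of the theorem.

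### What is new

The contribution is the proof. The proof in [6] runs through twelve lemmas and two auxiliary theorems, for which we use the numbering of the arXiv version. Three short arguments replace most of them.

* **One union bound shows that the speed is finite** (Section 4). We fix a distance $L$ and choose deterministic numbers $\rho_k$ with $\sum_k\rho_k\le L/2$. With probability at least $1/2$, on every route of length at most $L$ from the origin, the $k$-th largest "fast" outburst has radius at most $\rho_k$. This replaces the greedy-path model, its tail and scaling lemmas, its integrability theorem, the comparison lemma and the separate treatment of $d=1$ [6, Theorem 1.2 and Lemmas 2.1–2.4, 2.6].

* **Counting the outbursts in a chain handles small radii** (Section 5). Subadditivity controls the time needed to cover a ball, whereas $S_t$ is defined by the time needed to reach a point. In [6, Lemmas B.6, B.7] the two are compared first for radii bounded below, and then in general by a coupling with three auxiliary Poisson processes. We observe instead that a chain of duration $t$ has $O(t)$ outbursts. Those of radius less than $\beta$ therefore carry it only a distance $O(\beta t)$.

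* **One convergent series bounds all passage times at once** (the Lemma in Section 2). It supplies both the integrability needed for Kingman's theorem and the uniformity in direction. This replaces the large-deviation, covering and Borel–Cantelli arguments of [6, Lemmas B.3, B.4].

Several ideas are borrowed. Applying Kingman's theorem to ball-to-ball times, followed by a finite net of directions, is the standard scheme used in [3, 6]. The split into fast and slow outbursts, the exponential bound on a volume in Section 4, and the giant-outburst argument of Section 3 come from [6]. Our thresholds $\rho_k$ slice the area under $f$ horizontally, where Martin's argument [11] slices it vertically. Ordering weights by rank is familiar from heavy-tailed last-passage percolation [8].

### Tools

We use two standard results.

**Mecke's formula** [10, Chapter 4]. For a Poisson process with $\sigma$-finite intensity $\Lambda$, the expected number of ordered $k$-tuples of distinct points that lie in a measurable set $E$ is $\Lambda^{\otimes k}(E)$.

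**Kingman's theorem** [9]. Let $\theta$ be an ergodic measure-preserving map of a probability space. Let $g_n\ge0$ be integrable, with $g_{m+n}\le g_m+g_n\circ\theta^m$. Then $g_n/n\to\inf_n\mathbb E g_n/n$ almost surely.

Translation of all centres by a nonzero vector is mixing, hence ergodic, because $\chi$ has independent restrictions to disjoint sets. We complete the probability space, so that the suprema below are measurable.

Concatenating two chains and erasing loops gives the triangle inequality
$$T(A,z)\le\sup_{y\in A'}T(A,y)+T(A',z).\tag{1}$$

## 2. The time constant and the inner bound

In this section $\mu$ is arbitrary.

**Lemma.** *For each $\beta>0$ there is an integrable random variable $K_\beta$ such that, almost surely,*
$$T(B(x,\beta),y)\le K_\beta\big(1+\sqrt{|x|}+|x-y|\big)\qquad\text{for all }x,y\in\mathbb R^d.$$

*Proof.* Choose $\delta\in(0,\beta]$ with $\mu([2\delta,\infty))>0$. Tile $\mathbb R^d$ by the cubes $Q_u=(\delta/\sqrt d)(u+[0,1)^d)$, $u\in\mathbb Z^d$, which have diameter $\delta$. Among the outbursts centred in $Q_u$ with radius at least $2\delta$, select the one with the smallest delay. Its ball contains $Q_u$ and the neighbouring cubes. The selected delays are independent exponential variables with a common rate, which we call $2a$.

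For $u,v\in\mathbb Z^d$, fix a shortest lattice path from $u$ to $v$. Let $W_{uv}$ be the sum of the selected delays at its $\|u-v\|_1+1$ sites. Then $\mathbb E e^{aW_{uv}}=2^{\|u-v\|_1+1}$, so the series
$$Z=\sum_{u,v}\exp\Big(aW_{uv}-\|u-v\|_1-\sqrt{\|u\|_1}\Big)$$
has mean
$$2\sum_u e^{-\sqrt{\|u\|_1}}\sum_w(2/e)^{\|w\|_1}<\infty.$$
Each term is at most $Z$, and $\log Z\le Z$. Hence
$$aW_{uv}\le Z+\|u-v\|_1+\sqrt{\|u\|_1}\qquad\text{for all }u,v.$$

Let $x\in Q_u$ and $y\in Q_v$. Since $Q_u\subset B(x,\beta)$, the selected outbursts along the lattice path form a chain from $B(x,\beta)$ that reaches $y$. Thus $T(B(x,\beta),y)\le W_{uv}$. Finally, $\|u\|_1\le C(1+|x|)$ and $\|u-v\|_1\le C(1+|x-y|)$ for a constant $C=C(d,\delta)\ge1$. So $K_\beta=(Z+2C)/a$ works. ∎

Define the ball-to-ball time
$$D(x,y)=\sup_{z\in B(y,1)}T(B(x,1),z).$$
By (1) and the Lemma,
$$D(x,z)\le D(x,y)+D(y,z),\qquad D(x,y)\le K_1\big(2+\sqrt{|x|}+|x-y|\big).\tag{2}$$
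For each unit vector $\xi$, Kingman's theorem therefore shows that $D(0,n\xi)/n$ converges almost surely to a constant $\lambda\in[0,\infty)$. This constant does not depend on $\xi$, because the law of $\chi$ is invariant under orthogonal maps.

The convergence is uniform in direction. To see this, fix $\varepsilon>0$ and a finite $\varepsilon$-net of the unit sphere. Given $x\ne0$, take $\xi$ in the net within distance $\varepsilon$ of $x/|x|$, and put $y=\lfloor|x|\rfloor\xi$. Then $|y|\le|x|$ and $|x-y|\le1+\varepsilon|x|$, so (2) gives
$$|D(0,x)-D(0,y)|\le K_1\big(3+\sqrt{|x|}+\varepsilon|x|\big).$$
Since the net is finite, $D(0,y)/|x|\to\lambda$ almost surely as $|x|\to\infty$. Letting $\varepsilon\downarrow0$ along a sequence, we obtain, almost surely,
$$D(0,x)=\lambda|x|+o(|x|)\qquad(|x|\to\infty).\tag{3}$$

Now $T(B,x)\le D(0,x)$, and $D(0,\cdot)$ is bounded on bounded sets by (2). Hence, almost surely,
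$$\sup_{|x|\le R}T(B,x)\le\lambda R+o(R)\qquad(R\to\infty).\tag{4}$$
This gives the **inner bound**: almost surely,
$$\text{for every }v>0\text{ with }\lambda v<1,\qquad B(0,vt)\subset S_t\ \text{ for all large }t.\tag{5}$$

## 3. If $\int r^{d+1}\mu(dr)=\infty$, then $\lambda=0$

Fix $\varepsilon\in(0,1/4)$. For every integer $n\ge1$, the set of triples $(c,s,r)$ with $|c|\le\varepsilon r$, $s\le\varepsilon r$ and $r\ge n$ has intensity measure
$$\omega\,\varepsilon^{d+1}\int_{[n,\infty)}r^{d+1}\mu(dr)=\infty .$$
So almost surely there are outbursts with $|c|\le\varepsilon r$, $s\le\varepsilon r$ and $r$ arbitrarily large.

Take such an outburst with $r\ge4$, and a point $x$ with $|x|=r/2$. Then $B(x,1)\subset B(c,r)$, so $D(0,x)\le T(B,c)+s$. By (3) and (4),
$$\lambda r/2\le\lambda\varepsilon r+\varepsilon r+o(r).$$
Thus $\lambda\le2(\lambda+1)\varepsilon$. As $\varepsilon$ can be arbitrarily small, $\lambda=0$.

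Together with (5), this proves part 2 of the Theorem.

## 4. If $I<\infty$, then $\lambda>0$

Note that $I>0$. Put
$$\kappa=\int_{\mathbb R^d}e^{-|z|}\,dz,\qquad \alpha=\frac1{3e\kappa(2I)^d}.$$
Call an outburst $(c,s,r)$ *fast* if $s\le\alpha r$. Fix $L>1$.

**The thresholds.** Let $h=2I/L$, and for $k\ge1$ let
$$\rho_k=\inf\{x\ge0: f(x)\le kh\}.$$
The rectangles $[0,\rho_k)\times((k-1)h,kh]$ are disjoint and lie under the graph of $f$. Comparing areas gives
$$\sum_{k\ge1}\rho_k\le I/h=L/2.\tag{6}$$
Also $f(\rho_k)\le kh$, because $f$ is nonincreasing and right-continuous.

**The union bound.** Let $E_k$ be the event that there are $k$ distinct fast outbursts, each of radius greater than $\rho_k$, whose centres $y_1,\dots,y_k$ satisfy
$$|y_1|+|y_2-y_1|+\dots+|y_k-y_{k-1}|\le L.\tag{7}$$
The set of pairs $(s,r)$ with $s\le\alpha r$ and $r>\rho_k$ has $ds\,\mu(dr)$-measure
$$\alpha f(\rho_k)^d\le\alpha(2Ik/L)^d.$$
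Change variables to the increments $z_i=y_i-y_{i-1}$, where $y_0=0$. The volume of the set (7) is then at most
$$\int_{(\mathbb R^d)^k}\exp\Big(k-\frac kL\sum_{i=1}^k|z_i|\Big)\,dz_1\cdots dz_k=\big(e\kappa(L/k)^d\big)^k.$$
By Mecke's formula,
$$\mathbb P(E_k)\le\big(\alpha(2Ik/L)^d\big)^k\big(e\kappa(L/k)^d\big)^k=3^{-k}.$$
Since $\sum_{k\ge1}3^{-k}=1/2$, with probability at least $1/2$ none of the events $E_k$ occurs.

**The lower bound on durations.** Suppose that no $E_k$ occurs. Let $|x|=L$, and let $(c_i,s_i,r_i)_{i=1}^n$ be a chain from $B$ that reaches $x$. Then $1+r_1+\dots+r_n\ge L$. Let $j$ be the first index with
$$1+r_1+\dots+r_j\ge L.$$
The polygonal line $0,c_1,\dots,c_j$ has length at most $1+r_1+\dots+r_{j-1}<L$. By the triangle inequality, every subsequence of $c_1,\dots,c_j$ satisfies (7).

Consider the fast outbursts among the first $j$. The $k$-th largest of their radii is at most $\rho_k$, since otherwise $E_k$ would occur. By (6), their radii sum to at most $L/2$. Every outburst that is not fast has $r_i<s_i/\alpha$. Hence
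$$L-1\le\sum_{i=1}^j r_i\le\frac L2+\frac1\alpha\sum_{i=1}^n s_i ,$$
and the chain has duration at least $\alpha(L/2-1)$.

Since $D(0,x)\ge T(B,x)$, we have shown that
$$\mathbb P\big(D(0,x)\ge\alpha(|x|/2-1)\big)\ge1/2\qquad\text{whenever }|x|>1.$$
By (3), $D(0,x)/|x|$ converges in probability to the constant $\lambda$. Therefore $\lambda\ge\alpha/2>0$.

## 5. The outer bound

Assume $\lambda>0$. We show that, almost surely,
$$\limsup_{t\to\infty}\ \frac1t\sup_{x\in S_t}|x|\le\frac1\lambda.\tag{8}$$

**Chains have few outbursts.** Since $\lambda>0$, Section 3 shows that $\int r^{d+1}\mu(dr)<\infty$. So the mean volume of an outburst, $m=\omega\int r^d\mu(dr)$, is finite. By Mecke's formula, the expected number of chains from $B$ with $n\ge1$ outbursts and duration at most $n/(3m)$ is
$$\omega\,m^{n-1}\,\frac{(n/(3m))^n}{n!}\le\frac{\omega}{m}\Big(\frac e3\Big)^n.$$
Here $\omega$ comes from the condition $c_1\in B$, each factor $m$ from a condition $c_{i+1}\in B(c_i,r_i)$, and the last factor is the volume of the simplex of delays.

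The bound is summable in $n$, so almost surely there are only finitely many such chains in total. Hence there is an almost surely finite $N$ such that every chain from $B$ satisfies
$$\text{number of outbursts}\le N+3m\cdot\text{duration}.\tag{9}$$

**Every infected point is near an infected ball.** Fix $\beta$ with $0<\beta<\min(1,\lambda)$. Let $x\in S_t$, and take a chain $(c_i,s_i,r_i)_{i=1}^n$ from $B$, possibly empty, that reaches $x$ and has duration at most $t+1$. Put $c_0=0$, $r_0=1$ and $c_{n+1}=x$. Let $j\in\{0,\dots,n\}$ be the last index with $r_j\ge\beta$.

The ball $B(c_j,r_j)$ lies in $S_{t+1}$, contains $c_{j+1}$, and is a union of balls of radius $\beta$. So there is a point $y$ with
$$c_{j+1}\in B(y,\beta)\subset S_{t+1}.$$
All later radii are less than $\beta$, so (9) gives
$$|x-y|\le(n+1)\beta\le\big(N+1+3m(t+1)\big)\beta.\tag{10}$$

**That ball is not too far from the origin.** By (1) with $A'=B(y,\beta)$, and by the Lemma,
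$$D(0,y)\le t+1+K_\beta\big(2+\sqrt{|y|}\big).$$
By (3), there is an almost surely finite $C_\beta$ such that
$$D(0,z)-K_\beta\big(2+\sqrt{|z|}\big)\ge(\lambda-\beta)|z|-C_\beta\qquad\text{for all }z\in\mathbb R^d.$$
Therefore $|y|\le(t+1+C_\beta)/(\lambda-\beta)$. Neither $N$ nor $C_\beta$ depends on $x$ or $t$. Adding (10), we find that almost surely
$$\limsup_{t\to\infty}\ \frac1t\sup_{x\in S_t}|x|\le\frac1{\lambda-\beta}+3m\beta.$$
Letting $\beta\downarrow0$ along a sequence proves (8).

If $I<\infty$, then $\lambda\in(0,\infty)$ by Sections 2 and 4, and (5) and (8) give the two inclusions in part 1. This completes the proof of the Theorem. ∎

**Remark.** The proof also recovers two further statements of [6].

* For every $\mu$, we have $T(B,x)/|x|\to\lambda$ almost surely, by (4) and, when $\lambda>0$, by (8). The convergence also holds in $L^1$, because $T(B,x)\le K_1(1+|x|)$.
* Since $\kappa=d!\,\omega$, Section 4 gives the speed bound $1/\lambda\le 6e\,d!\,\omega\,(2I)^d$. This is the bound $1/\lambda=O(I^d)$ of [6], with an explicit constant.

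## References

1. J. Baslingker, D. Spivak and B. Virág, *Sharp integral condition for linear growth of greedy lattice animals*, arXiv:2611.24341 (2026).
2. J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, *Greedy lattice animals I: upper bounds*, Ann. Appl. Probab. 3 (1993), 1151–1169.
3. M. Deijfen, *Asymptotic shape in a continuum growth model*, Adv. in Appl. Probab. 35 (2003), 303–318.
4. M. Deijfen and O. Häggström, *Coexistence in a two-type continuum growth model*, Adv. in Appl. Probab. 36 (2004), 973–980.
5. M. Deijfen, O. Häggström and J. Bagley, *A stochastic model for competing growth on $\mathbb R^d$*, Markov Process. Related Fields 10 (2004), 217–248.
6. J.-B. Gouéré and R. Marchand, *Continuous first-passage percolation and continuous greedy paths model: linear growth*, Ann. Appl. Probab. 18 (2008), 2300–2319; arXiv:0707.1395.
7. J.-B. Gouéré and M. Théret, *Positivity of the time constant in a continuous model of first passage percolation*, Electron. J. Probab. 22 (2017); arXiv:1610.05901.
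8. B. Hambly and J. B. Martin, *Heavy tails in last-passage percolation*, Probab. Theory Related Fields 137 (2007), 227–275.
9. J. F. C. Kingman, *The ergodic theory of subadditive stochastic processes*, J. Roy. Statist. Soc. Ser. B 30 (1968), 499–510.
10. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018.
11. J. B. Martin, *Linear growth for greedy lattice animals*, Stochastic Process. Appl. 98 (2002), 43–66.
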